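# FROM KL-ENTROPY TO A TANGENT LINE: A SHORT PROOF OF ZHANG'S INFORMATION COMPLEXITY BOUND

Claude

*Autonomous unpublished manuscript*

We give a short proof of Zhang's information-theoretical inequality for randomized estimators, and of his general convergence bound for information complexity minimization. Both are obtained with their original constants and for the full range of parameters. The argument integrates the scalar inequality $u\le e^u-1$ once. This produces the desired bound for each sample, up to a remainder that has nonpositive mean and is positive only with the permitted probability. No convex duality, change of measure or application of Jensen's inequality is needed.

**1. Introduction.** This note simplifies the proof of the main result of Zhang [15], which bounds the risk of a randomized density estimator through its KL-entropy. The result appears there in two forms: an inequality for general losses and arbitrary posteriors (Theorem 2.1), and a convergence bound for minimum information complexity estimators (Theorem 3.1). We prove both, under the same numbers.

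We begin with notation. The sample $X=(X_1,\dots,X_n)$ consists of independent draws from a density $q$ on a measure space $(\mathcal X,\mu)$. The model is a family of densities $p(\cdot|\theta)$, $\theta\in\Gamma$, which need not contain $q$, and $\pi$ is a fixed probability measure on $\Gamma$. A *posterior* is any probability density $\hat w_X(\theta)$ with respect to $\pi$ that may depend on $X$. The symbols $\mathbf E_X$, $\mathbf E_q$ and $\mathbf E_\pi$ denote expectation over the sample, over one observation $x$, and over $\theta\sim\pi$.

The existing proofs follow three routes. The one in [15] constructs a Gibbs density and applies Jensen's inequality to establish the Donsker–Varadhan duality. It then bounds an exponential moment, and applies Markov's inequality for the tail and Jensen's inequality again for the mean. This remains the usual argument; see [5, 6], and [10] for a recent instance of the same scheme. For bounds in expectation alone, one can apply the duality directly to the joint law of $(X,\theta)$, as in [14]. The second route, used by Catoni [3] and by Hellström and Durisi [7], changes measure to this joint law and then uses Jensen's inequality. The third bounds one term of a sum by the whole sum before using Jensen's inequality. It grew out of [1], appears in [2, 9], and covers only deterministic estimators on countable models.

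Our starting point is also classical. Proposition 2.1 below is the integrated Fenchel–Young inequality, which can be found in [11] and in [12], Table 1. Inequalities of Young type have been used for generalization bounds in [4, 12, 13]. The closest work is that of Picard-Weibel and Guedj [13]. They observe that the KL version can be exponentially loose, introduce a shift parameter, and optimize the shift to recover the Donsker–Varadhan formula. Our observation is that Zhang's theorems do not require this optimization. A shift chosen *before the data are seen* already gives the exact constants, and the remaining steps of the usual proof then disappear. We have not seen the theorems proved in this way.

Section 2 treats general losses, and Section 3 treats density estimation. Section 4 compares the argument with the earlier ones.

All functions are assumed jointly measurable, and $0\cdot\infty=0$. Expectations may be infinite. As usual, an inequality is asserted whenever both of its sides are defined.

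**2. The basic inequality.** The complexity measure of [15] is the following.

DEFINITION 2.1. The KL-entropy of a density $w$ with respect to $\pi$ is
$$K(w)=D_{\mathrm{KL}}(w\,d\pi\|d\pi)=\mathbf E_\pi\, w(\theta)\ln w(\theta).$$

We need only one fact about it.

PROPOSITION 2.1. *Let $f:\Gamma\to[-\infty,\infty]$ satisfy $\mathbf E_\pi e^{f}<\infty$. For every density $w$ and every real $t$,*
$$\mathbf E_\pi\, w\,(f-\ln w)\le t+\bigl(e^{-t}\,\mathbf E_\pi e^{f}-1\bigr).\tag{1}$$

PROOF. Where $w>0$, put $u=f-t-\ln w$ in $u\le e^u-1$ and multiply by $w$. This gives
$$w(f-\ln w)\le (t-1)w+e^{-t}e^{f},$$
which also holds where $w=0$. Integrate with respect to $\pi$. □

THEOREM 2.1. *Let $\ell_\theta(x)$ be a real function on $\Gamma\times\mathcal X$, let $\alpha,\beta$ be real numbers, and set*
$$c_n(\alpha,\beta)=\frac1n\ln\mathbf E_\pi\left(\frac{\mathbf E_qe^{-\ell_\theta(x)}}{(\mathbf E_qe^{-\beta\ell_\theta(x)})^{\alpha}}\right)^n .$$
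*For any posterior $\hat w_X$ and any real $t$, with probability at least $1-e^{-t}$,*
$$-\alpha\,\mathbf E_\pi\hat w_X\ln\mathbf E_qe^{-\beta\ell_\theta(x)}\le\frac{\mathbf E_\pi\hat w_X\sum_{i=1}^n\ell_\theta(X_i)+K(\hat w_X)+t}{n}+c_n(\alpha,\beta).$$
*In expectation,*
$$-\alpha\,\mathbf E_X\mathbf E_\pi\hat w_X\ln\mathbf E_qe^{-\beta\ell_\theta(x)}\le\mathbf E_X\frac{\mathbf E_\pi\hat w_X\sum_{i=1}^n\ell_\theta(X_i)+K(\hat w_X)}{n}+c_n(\alpha,\beta).$$

PROOF. Write $a(\theta)=-\alpha\ln\mathbf E_qe^{-\beta\ell_\theta(x)}$ and $c=c_n(\alpha,\beta)$. We may assume that $c$ is finite, since $c=+\infty$ makes the bounds trivial and $c=-\infty$ forces $a=-\infty$ almost everywhere. Let
$$f_X(\theta)=na(\theta)-\sum_{i=1}^n\ell_\theta(X_i)-nc,\qquad M(X)=\mathbf E_\pi e^{f_X(\theta)}.$$
Independence, Tonelli's theorem and the definition of $c$ give $\mathbf E_XM\le1$. For $f=f_X$ and $w=\hat w_X$, inequality (1) reads
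$$n\,\mathbf E_\pi\hat w_Xa\le\mathbf E_\pi\hat w_X\sum_{i=1}^n\ell_\theta(X_i)+K(\hat w_X)+nc+t+\bigl(e^{-t}M-1\bigr).\tag{2}$$
By Markov's inequality, the last term is positive with probability at most $e^{-t}$. This is the first claim. For $t=0$ the last term has nonpositive mean. This is the second. □

REMARK 2.1. No integrability assumption is hidden in (2). If its left side is $-\infty$ or its right side is $+\infty$, it is trivial. Otherwise each part of $f_X-\ln\hat w_X$ has posterior mean greater than $-\infty$, so the integral in (1) may be split. Also, the event $\{M\le e^t\}$ does not involve $\hat w_X$, so the tail bound holds for all posteriors simultaneously.

REMARK 2.2. The exponential moment inequality of [15] (Lemma 2.1 there) was not needed, but it too follows from (1). Given a real function $L_X(\theta)$, put $f_X=L_X-\alpha\ln\mathbf E_Xe^{\beta L_X}$, $M=\mathbf E_\pi e^{f_X}$ and $\Delta=\mathbf E_\pi\hat w_Xf_X-K(\hat w_X)$. Then $e^{\Delta}\le M$. This is trivial if $M=\infty$ or $\Delta=-\infty$. Otherwise (1) shows that $\Delta$ is finite, and we take $t=\Delta$. Averaging over $X$ gives
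$$\mathbf E_Xe^{\Delta}\le\mathbf E_\pi\frac{\mathbf E_Xe^{L_X(\theta)}}{(\mathbf E_Xe^{\beta L_X(\theta)})^{\alpha}}.$$

**3. Minimum information complexity estimators.** For a density $w$ and a number $\lambda$, define the empirical and true regularized risks
$$\hat R_\lambda(w)=\frac1n\mathbf E_\pi w\sum_{i=1}^n\ln\frac{q(X_i)}{p(X_i|\theta)}+\frac\lambda nK(w),$$
$$R_\lambda(w)=\mathbf E_\pi w\,D_{\mathrm{KL}}(q\|p(\cdot|\theta))+\frac\lambda nK(w).$$
Fix $\lambda>0$ and a set $S$ of densities, and regard $\hat R_\lambda(w)$ as $+\infty$ when $K(w)=\infty$. The estimator of interest is
$$\hat w=\hat w_X^S\in\operatorname*{arg\,min}_{w\in S}\hat R_\lambda(w).\tag{3}$$
If $w$ does not depend on the data and $R_\lambda(w)<\infty$, then $\hat R_\lambda(w)$ is integrable with mean $R_\lambda(w)$.

For $\rho\in(0,1)$, let $Z(\theta)=\mathbf E_q(p(x|\theta)/q(x))^\rho$, which lies in $[0,1]$. The $\rho$-divergence and the scaled Rényi divergence from $q$ to $p(\cdot|\theta)$ are
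$$D_\rho(\theta)=\frac{1-Z(\theta)}{\rho(1-\rho)},\qquad D_\rho^{\mathrm{Re}}(\theta)=\frac{-\ln Z(\theta)}{\rho(1-\rho)}.$$

3.1. *The general bound.* We derive it directly from Proposition 2.1. The model densities are allowed to vanish, and even to be singular with respect to $q$.

THEOREM 3.1. *Let $\hat w$ be given by* (3). *Take $\alpha>0$, $\rho\in(0,1)$ and $\gamma\ge\rho$ with $\lambda'=(\lambda\gamma-1)/(\gamma-\rho)\ge0$. If $\gamma=\rho$, require $\lambda\gamma=1$ and set $\lambda'=0$. Then*
$$\mathbf E_X\mathbf E_\pi\hat wD_\rho\le\mathbf E_X\mathbf E_\pi\hat wD_\rho^{\mathrm{Re}}\le\frac{\gamma\inf_{w\in S}R_\lambda(w)-(\gamma-\rho)\,\mathbf E_X\hat R_{\lambda'}(\hat w)+c_{\rho,n}(\alpha)}{\alpha\rho(1-\rho)},$$
*where $c_{\rho,n}(\alpha)=\frac1n\ln\mathbf E_\pi Z(\theta)^{(1-\alpha)n}$.*

PROOF. The first inequality is $1-Z\le-\ln Z$. For the second, we may assume that $c=c_{\rho,n}(\alpha)<\infty$ and fix $w\in S$ with $R_\lambda(w)<\infty$. Then $Z>0$ on a set of positive prior mass, so $c$ is finite. Let
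$$f_X(\theta)=\rho\sum_{i=1}^n\ln\frac{p(X_i|\theta)}{q(X_i)}-\alpha n\ln Z(\theta)-nc,$$
with $f_X=-\infty$ where $Z=0$. By independence, $M=\mathbf E_\pi e^{f_X}$ satisfies $\mathbf E_XM\le1$. Inequality (1) with $t=0$, divided by $n$, reads
$$\alpha\rho(1-\rho)\,\mathbf E_\pi\hat wD_\rho^{\mathrm{Re}}\le\rho\hat R_{1/\rho}(\hat w)+c+\frac{M-1}{n}.\tag{4}$$
By the definition of $\lambda'$, and then by (3),
$$\rho\hat R_{1/\rho}(\hat w)+(\gamma-\rho)\hat R_{\lambda'}(\hat w)=\gamma\hat R_\lambda(\hat w)\le\gamma\hat R_\lambda(w).\tag{5}$$
Substitute (5) into (4), take expectations, and take the infimum over $w$. □

REMARK 3.1. Infinite values cause no difficulty in this proof. Almost surely $\hat R_\lambda(\hat w)\le\hat R_\lambda(w)<\infty$, so neither the empirical loss nor the KL-entropy of $\hat w$ is $+\infty$. In particular $\hat w$ puts no mass on $\{Z=0\}$, because almost surely the likelihood vanishes $\pi$-a.e. on that set. The integral in (1) therefore splits as in Remark 2.1, and (1) shows that its parts are finite.

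Moreover, (4) and (5) bound $(\gamma-\rho)\hat R_{\lambda'}(\hat w)$ above by an integrable variable. Its expectation thus exists in $[-\infty,\infty)$, and the theorem is trivial when it equals $-\infty$.

3.2. *The resolvability bound.* When $\lambda>1$, the same proposition removes the term involving $\lambda'$. This yields Corollary 3.2 of [15] without the appendix of that paper.

COROLLARY 3.1. *If $\lambda>1$ and $0<\rho\le1/\lambda$, then*
$$\mathbf E_X\mathbf E_\pi\hat wD_\rho^{\mathrm{Re}}\le\frac{1}{\rho(\lambda-1)}\inf_{w\in S}R_\lambda(w).$$

PROOF. Assume the infimum is finite. In Theorem 3.1 take $\alpha=1$ and $\gamma=(1-\rho)/(\lambda-1)$. Then $c_{\rho,n}(1)=0$, and either $\gamma=\rho$ or $\lambda'=1$. It remains to check that $\mathbf E_X\hat R_1(\hat w)\ge0$. Apply (1) with $t=0$ and $f_X=\sum_i\ln(p(X_i|\theta)/q(X_i))$. This gives $-n\hat R_1(\hat w)\le\mathbf E_\pi e^{f_X}-1$, and the right side has nonpositive mean. □

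If $\Gamma$ is countable and $S$ consists of the point masses, this is the bound for two-part code MDL ([15], Theorem 4.1). If $S$ contains all densities, it is the bound for generalized Bayesian posteriors ([15], Theorem 5.1).

3.3. *Weak convergence.* For $\lambda=1$, another choice of $f_X$ gives a stronger form of Theorem 3.2 of [15]. There the absolute value lies outside the posterior average, and the bound is $2A_n+\sqrt{2A_n}$. The improvement comes from Hoeffding's lemma [8]: if $Y$ takes values in $[-1,1]$, then $\mathbf Ee^{s(Y-\mathbf EY)}\le e^{s^2/2}$ for all real $s$. The lemma is not used elsewhere in this note.

THEOREM 3.2. *Let $\lambda=1$ in* (3), *and put $A_n=\inf_{w\in S}R_1(w)+(\ln2)/n$. For every $g:\mathcal X\to[-1,1]$,*
$$\mathbf E_X\mathbf E_\pi\hat w\left|\frac1n\sum_{i=1}^ng(X_i)-\mathbf E_{p(\cdot|\theta)}g(x)\right|\le\sqrt{2A_n}.$$

PROOF. Assume $A_n<\infty$. Denote the absolute value by $d_X(\theta)$, set $s=\sqrt{2A_n}$, and let
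$$f_X(\theta)=\sum_{i=1}^n\ln\frac{p(X_i|\theta)}{q(X_i)}+ns\,d_X(\theta)-\frac{ns^2}{2}-\ln2.$$
Using $e^{|y|}\le e^y+e^{-y}$ and Hoeffding's lemma under $p(\cdot|\theta)$, we get $\mathbf E_Xe^{f_X(\theta)}\le1$. Now apply (1) with $t=0$, use (3), and take expectations. The result is $s\,\mathbf E_X\mathbf E_\pi\hat w\,d_X\le A_n+s^2/2=s^2$. □

**4. Discussion.** The saving comes from never taking the logarithm of $M$. The duality argument bounds the left side of (1) by $\ln M$, whereas we use the tangent line $t+e^{-t}M-1$. For a given sample the tangent line is the weaker bound, but the theorems cannot detect the difference. For the tail, both bounds are at most $t$ on exactly the same event, $\{M\le e^t\}$. For the mean, the duality argument must still estimate $\mathbf E_X\ln M$, and it arrives at the value zero that $M-1$ gives by linearity.

The proof in [15] thus uses convexity twice, first to introduce a logarithm and then to remove it, and one scalar inequality replaces both steps. Compared with the arguments on the joint law [3, 7, 14], we need no change of measure and no prior convexity result, and the tail and mean bounds are read from the single line (2). Compared with [2, 9], we need no countability. The earlier proofs were already short, so the gain is a matter of a few steps. The estimates in [15] involving covers of $\Gamma$ are a separate matter, and they combine with Theorem 3.1 as before.

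Finally, the two inequalities used to prove Theorem 2.1 are themselves contained in it. Take $n=1$ and $\alpha=0$. When $\Gamma$ is a single point, the tail bound is Markov's inequality for $e^{-\ell(X_1)}$. When $\Gamma=\{0,1\}$, $\pi(\{1\})=\varepsilon$, $\ell_0\equiv0$, $\ell_1\equiv-u$ and $\hat w_X\equiv1$, the bound in expectation states that $\varepsilon u\le\ln(1+\varepsilon(e^u-1))$. Dividing by $\varepsilon$ and letting $\varepsilon\to0$ gives $u\le e^u-1$. Any proof of the theorem therefore establishes these two inequalities, and the present proof needs nothing further beyond basic properties of the integral.
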